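# Word Complexity of Subshifts with a Lebesgue Spectral Component

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every subshift carrying an ergodic measure with a Lebesgue spectral component has word complexity satisfying $\liminf p(q)/q>3$ and $\limsup p(q)/q>7/2$. No minimality, rank or substitutive structure is assumed.

There is a strictly ergodic example with $\liminf p(q)/q=4$, so $4$ is the least possible integer value. For minimal subshifts with a nontrivial automorphism of finite order, $4$ is the exact cutoff, and below it the spectrum is singular.

## Introduction

The word complexity $p(q)$ of a subshift counts its words of length $q$. By the theorem of Morse and Hedlund [MH], an infinite subshift has $p(q)\geq q+1$. How much more complexity is needed for each kind of random behavior?

For weak mixing, Creutz [C1] found rank-one examples with $\limsup p(q)/q<3/2+\epsilon$, and Creutz and Pavlov [CP1, CP2] proved that $3/2$ is the cutoff in general. Strong mixing occurs at every superlinear growth rate and is impossible when $\liminf p(q)/q<\infty$ [C2]. Partial mixing of rank-one subshifts is treated in [C3].

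A system that is not mixing can still contain white noise, meaning an observable whose translates are orthonormal. It then has a *Lebesgue component* in its spectrum. This happens at linear complexity: the Rudin–Shapiro subshift has such a component [Qu] (see also [MN]), and $p(q)=8q-8$ for large $q$ [AS].

The usual obstruction is partial rigidity with constant greater than $1/2$, which forces singular spectrum. That constant cannot be lowered [Ab, Ag]. Even for exchanges of three intervals, where $p(q)\leq 2q+1$, Lebesgue components were excluded only recently, by Berk [Be], who proved spectral disjointness from all mixing systems. We obtain an obstruction from the number of words alone.

**Theorem A** (Theorem 4.2)**.** *If a subshift carries an ergodic measure with a Lebesgue component, then $\liminf p(q)/q>3$.*

**Theorem B** (Theorem 3.1)**.** *Such a subshift also has $\limsup p(q)/q>7/2$.*

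In particular, there is no Lebesgue component for any ergodic measure of an exchange of at most four intervals, or of an Arnoux–Rauzy or dendric shift on at most four letters. All of these have $p(q)\leq 3q+1$. Both bounds also hold for every individual sequence with vanishing autocorrelations (Corollary 4.6).

The number $3$ cannot be replaced by $4$.

**Theorem C** (Theorem 6.2)**.** *There is a strictly ergodic subshift on $\{-1,1\}$, invariant under $x\mapsto -x$, which has a Lebesgue component and satisfies $\liminf p(q)/q=4$.*

The example is a generalized Morse sequence. The link between its spectrum and flat polynomials is due to Guenais [Gu] and to Downarowicz and Lacroix [DL], and the polynomials come from the recent preprint [OA]. We add only the determination of $\liminf p(q)/q$. That preprint is not used in any of our lower bounds.

Among subshifts with such a symmetry, the example is optimal.

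**Theorem D** (Theorem 5.1)**.** *If a minimal subshift has a nontrivial automorphism of finite order and $\liminf p(q)/q<4$, then all its ergodic measures have singular spectrum.*

The idea behind Theorems A and B is as follows. Bessel's inequality limits how much of a white noise can be predicted from a word of length $q$, in terms of $p(q)$. At low complexity a word has few likely continuations, so it predicts the noise well beyond its own ends, unless different continuations cancel. Cancellation produces a self-joining that acts negatively on the noise. That joining then improves the constant in Bessel's inequality. Either way, more words are needed. Dimension counts of a simpler kind underlie the classical bounds on spectral multiplicity (see [Fe]), and our use of Rauzy graphs follows Boshernitzan [Bo].

We do not determine the exact cutoff for general subshifts, which our results place between $3$ and $4$. Section 7 discusses what remains. Sections 5 and 6 use only Section 1 and Lemma 2.4.

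## 1. Definitions and preliminaries

### 1.1 Symbolic dynamics

A **subshift** is a closed set $X\subseteq\mathcal A^{\mathbb Z}$ invariant under the shift $T$, where $\mathcal A$ is finite. Write $\mathcal L_q$ for its words of length $q$, and set
$$p(q)=|\mathcal L_q|,\qquad s(q)=p(q+1)-p(q).$$

Throughout, $\mu$ is an ergodic probability measure on $X$. Restricting to its support can only lower $p$, so we assume it has full support. The cylinder of a word $w$ starting at coordinate $0$ is $[w]$. We write $\mu(w)=\mu([w])$ and $\mu_w=\mu(\,\cdot\mid[w])$.

The **Rauzy graph** $G_q$ has vertices $\mathcal L_q$ and edges $\mathcal L_{q+1}$, each edge leading from its prefix to its suffix. It is strongly connected by ergodicity. A word is **right-special** if its outdegree exceeds one, and **left-special** if its indegree does. We have
$$s(q)=\sum_{v\in\mathcal L_q}(\operatorname{outdeg}v-1)=\sum_{v\in\mathcal L_q}(\operatorname{indeg}v-1).$$

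A **branch** is a path from a right-special word to the next right-special word. It is a **loop** if its endpoints coincide. A **return word** to $u$ is a word $w$ such that $uw$ is in the language and contains exactly two occurrences of $u$, as its prefix and its suffix.

### 1.2 Ergodic theory

Let $Uf=f\circ T$ on $L^2(\mu)$. The spectral measure $\sigma_f$ on $\mathbb R/\mathbb Z$ is defined by $\langle U^jf,f\rangle=\int e^{2\pi ij\theta}\,d\sigma_f$.

**Definition 1.1.** The measure $\mu$ has a **Lebesgue component** if some $\sigma_f$ is equivalent to Lebesgue measure. It has **property (L)** if, for every neighborhood $I$ of $0$, some nonzero $\sigma_f$ is absolutely continuous and carried by $I$.

A Lebesgue component implies (L), and Theorems A and B use only (L). Property (L) implies that $\mu$ is nonatomic. It is preserved by reversing all sequences.

A **self-joining** is a $T\times T$-invariant measure on $X\times X$ with both marginals $\mu$. Let $\Delta$ be the diagonal, and let $\Delta_j$ be the law of $(x,T^jx)$. For a measure $\lambda$ on $X\times X$, write
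$$\lambda(F)=\operatorname{Re}\int F(x)\overline{F(x')}\,d\lambda(x,x').$$

**Lemma 1.2.** *Suppose probability measures $\lambda_n$ have marginals at most $C\mu$ and converge weakly to a $T\times T$-invariant measure $\lambda$. Then $\lambda$ is a self-joining, and $\lambda_n(F)\to\lambda(F)$ for every $F\in L^2(\mu)$.*

*Proof.* The marginals of $\lambda$ are invariant and at most $C\mu$, so they equal $\mu$. For the second claim, approximate $F$ in $L^2$ by continuous functions. The bound on the marginals makes the error uniform in $n$. ∎

Let $D_q$ be the set of pairs agreeing on $[0,q)$. If $\omega$ is a finite $T\times T$-invariant measure, then centering this interval gives
$$\omega(D_q)\to\omega(\Delta).\tag{1}$$

### 1.3 Entropy and collision probability

Entropy $H$ is measured in bits. Define the convex decreasing function
$$\psi(x)=\max(1-x/2,\;2^{-x}),\qquad x\geq0.$$
It equals $1-x/2$ on $[0,1]$ and $2^{-x}$ afterwards. The following is a weak form of an inequality of Harremoës and Topsøe [HT].

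**Lemma 1.3.** *Every probability vector $\pi$ satisfies $\sum\pi_i^2\geq\psi(H(\pi))$.*

*Proof.* Jensen's inequality gives $\sum\pi_i^2\geq2^{-H(\pi)}$. It remains to show $H(\pi)\geq2(1-\sum\pi_i^2)$.

For $\pi=(\frac{1+x}2,\frac{1-x}2)$, the function $1-H(\pi)$ is a power series in $x^2$ with no constant term and positive coefficients summing to one. It is therefore at most $x^2$, which is the claim. In general, let $\pi'$ be the normalization of $(\pi_2,\pi_3,\dots)$. By induction,
$$H(\pi)\geq4\pi_1(1-\pi_1)+2(1-\pi_1)\Big(1-\sum\pi_i'^2\Big)\geq2\Big(1-\sum\pi_i^2\Big).\qquad∎$$

## 2. Properties of subshifts with a Lebesgue component

### 2.1 Bessel inequalities

**Lemma 2.1.** *Under (L), there is $C$ such that the words $v\in\mathcal L_q$ with $\mu(v)>C/q$ have total measure tending to zero.*

*Proof.* Choose a unit vector $f$ whose spectral measure has a bounded density, say at most $C/2$. Then $\sum_t|\int_{[v]}U^tf\,d\mu|^2\leq\frac C2\mu(v)$, so
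$$\mu(v)\sum_{0\leq t<q}\Big|\int U^tf\,d\mu_v\Big|^2\leq\frac C2.$$
Take $v=x_{[0,q)}$. By the martingale and ergodic theorems, the sum divided by $q$ tends to $1$ in $L^1(\mu)$. ∎

The next proposition expresses the tradeoff described in the introduction. When $y$ is small, the given joinings allow little cancellation. When $y$ is large, Bessel's inequality improves.

**Proposition 2.2.** *Assume (L), and let $\mathcal J$ be a finite set of self-joinings. There is $y\in[1,2]$ with the following property. For every $\epsilon>0$, there are a unit vector $F$ with absolutely continuous spectral measure, and a finite invariant measure $\omega$ on $X\times X$ with $\omega(\Delta)=0$, such that*

*(a) $\lambda(F)\geq y\lambda(\Delta)-(y-1)-\epsilon$ for every $\lambda\in\mathcal J$;*

*(b) for every Borel set $A$,*
$$\sum_{t\in\mathbb Z}\Big|\int_AU^tF\,d\mu\Big|^2\leq\Big(\frac1y+\epsilon\Big)\mu(A)+\omega(A\times A).$$

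*Proof.* Fix $0<\epsilon<1$. By ergodicity, the restriction of $\lambda\in\mathcal J$ to the graph of $T^j$ is a multiple of $\Delta_j$. Thus
$$\lambda=\sum_jw_j\Delta_j+w\lambda',\qquad w_0=\lambda(\Delta),\qquad w=1-\sum_jw_j,$$
where $\lambda'$ is a self-joining giving measure zero to all these graphs. Let $J_\lambda$ be the Markov operator of the symmetrization of $\lambda'$, with $J_\lambda=0$ if $w=0$. It is a self-adjoint contraction commuting with $U$, and $\langle J_\lambda F,F\rangle=\lambda'(F)$ when $w>0$.

Choose a neighborhood $I$ of $0$ on which $\sum_jw_j\cos(2\pi j\theta)\geq w_0-\epsilon$ for every $\lambda\in\mathcal J$. Let $\mathcal H\neq0$ consist of the vectors whose spectral measure is absolutely continuous and carried by $I$. It is a spectral subspace of $U$, so it reduces each $J_\lambda$.

Let $\kappa\in[0,1]$ be least such that $J_\lambda\geq-\kappa$ on $\mathcal H$ for all $\lambda\in\mathcal J$. Every unit vector $F\in\mathcal H$ satisfies
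$$\lambda(F)\geq w_0-\epsilon-\kappa(1-w_0).\tag{2}$$

If $\kappa>0$, choose $J=J_\lambda$ whose restriction to $\mathcal H$ has $-\kappa$ in its spectrum. Let $\mathcal H'$ be the spectral subspace of this restriction for $[-\kappa,-\kappa+\epsilon]$. If $\kappa=0$, put $J=0$ and $\mathcal H'=\mathcal H$. In both cases $\mathcal H'$ is nonzero and reduces $U$ and $J$, and the projection $P$ onto it satisfies
$$(1+\kappa-\epsilon)P\leq 1-J.$$

Choose $f\in\mathcal H'$ whose spectral measure is Lebesgue measure restricted to a set $E$ of positive measure. Parseval's identity gives $\sum_t|\langle U^tf,g\rangle|^2\leq\|Pg\|^2$ for all $g$. Choose a trigonometric polynomial $b$ with $\int_E|b|^2=1$ and $\int|b|^2\leq1+\epsilon$, and set $F=b(U)f$. Taking $g=b(U)^*1_A$ yields
$$\sum_t\Big|\int_AU^tF\,d\mu\Big|^2\leq\frac{\langle(1-J)\,|b|^2(U)1_A,1_A\rangle}{1+\kappa-\epsilon}.\tag{3}$$

Expand $|b|^2(U)=\sum_j\beta_jU^j$. One term of the numerator is $\beta_0\mu(A)\leq(1+\epsilon)\mu(A)$. The finitely many other terms are multiples of $\langle U^j1_A,1_A\rangle$ with $j\neq0$, or of $\langle JU^j1_A,1_A\rangle$. Each of these inner products is the value on $A\times A$ of an invariant measure vanishing on $\Delta$. Taking absolute values of the coefficients defines $\omega$.

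Finally, let $\epsilon\to0$ along a sequence on which $1+\kappa$ converges, and call the limit $y$. Then (2) and (3) give (a) and (b). ∎

### 2.2 Counting via prediction

Define
$$c_q^+(t)=\sum_{v\in\mathcal L_q}\mu(v)\sum_{|w|=t}\Big(\frac{\mu(vw)}{\mu(v)}\Big)^2.$$
This is the probability that two independent continuations of a random word of length $q$ agree for $t$ more letters. Define $c_q^-(t)$ in the same way using left extensions.

**Proposition 2.3.** *Assume (L). For each $n$, let $\mathbb E_n$ denote a weighted average over a finite set of lengths $q$, the least of which tends to infinity. Suppose that $p(q)\leq(\beta+o(1))q$ uniformly over these lengths. Suppose also that a continuous function $c$ satisfies*
$$\liminf_n\mathbb E_n\,c_q^\pm(\lfloor\zeta q\rfloor)\geq c(\zeta)\qquad(0<\zeta\leq3)$$
*for both signs. Then, given finitely many $\tau\in(0,3]$, there is a single $y\in[1,2]$ such that each of them satisfies*
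$$\beta\geq y\Big(1+2\tau-2y\int_0^\tau(1-c(\zeta))\,d\zeta\Big).\tag{4}$$

*Proof.* Put $\nu_q=\sum_{v\in\mathcal L_q}\mu(v)\,\mu_v\times\mu_v$, which has marginals $\mu$, and put $N=\lfloor\tau q\rfloor$. Average the images $(T\times T)^t\nu_q$ over $q\leq t<q+N$, and then apply $\mathbb E_n$. Do the same for $-N\leq t<0$. Along a subsequence, these measures converge to self-joinings $\lambda_\tau^+$ and $\lambda_\tau^-$.

The first average gives the clopen set of pairs agreeing on $[-R,R]$ measure at least
$$\mathbb E_n\frac1N\sum_{t=0}^{N-1}c_q^+(t+R+1)=\frac1\tau\int_0^\tau\mathbb E_n\,c_q^+(\lfloor\zeta q\rfloor)\,d\zeta+o(1).$$
The second is treated in the same way. Applying Fatou's lemma and letting $R\to\infty$ gives
$$\tau\lambda_\tau^\pm(\Delta)\geq\int_0^\tau c.\tag{5}$$

Apply Proposition 2.2 to all the $\lambda_\tau^\pm$. For the resulting $F$, consider
$$S_q=\sum_{t=-N}^{q+N-1}\ \sum_{v\in\mathcal L_q}\frac1{\mu(v)}\Big|\int_{[v]}U^tF\,d\mu\Big|^2.$$
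The inner sum equals $((T\times T)^t\nu_q)(F)$. It is also the squared norm of the conditional expectation of $U^tF$ given $x_{[0,q)}$. By martingale convergence, the terms with $0\leq t<q$ contribute $q-o(q)$. Lemma 1.2 now gives
$$\mathbb E_n(S_q/q)\to1+\tau\lambda_\tau^+(F)+\tau\lambda_\tau^-(F).\tag{6}$$

For an upper bound, fix $\delta>0$. By (b), the words with $\mu(v)\geq\delta/q$ contribute at most
$$(1/y+\epsilon)\,p(q)+(q/\delta)\,\omega(D_q)$$
to $S_q$. The last term is $o(q)$ by (1). The other words have total measure at most $\delta(\beta+1)$ for large $n$. By Cauchy–Schwarz they contribute at most
$$(1+2\tau)\,q\sup_{\mu(A)\leq\delta(\beta+1)}\int_A|F|^2\,d\mu.$$
The supremum tends to zero with $\delta$. Hence the limit in (6) is at most $(1/y+\epsilon)\beta$. Insert (a) and (5), and let $\epsilon\to0$. ∎

### 2.3 Return words

The following is a quantitative form of the usual argument for partial rigidity, which goes back to Katok [Ka]. It does not require (L).

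**Lemma 2.4.** *Let $w$ be a return word to $u$. Put $q=|u|$, $t=|w|$ and*
$$\rho(u,w)=\begin{cases}q\,\mu(uw)&\text{if }t\geq q,\\ t\,\mu(uw)+(q-t)\big(\mu(u)-\mu(uw)\big)&\text{if }t<q.\end{cases}$$
*For almost every $x$, there are disjoint intervals of total density $\rho(u,w)$ on which $x_i=x_{i+t}$. Each starts at an occurrence of $u$, and the $t$ letters of $x$ starting there are the first $t$ letters of $uw$.*

*Proof.* If $t\geq q$, take $[i,i+q)$ for each occurrence of $uw$ at $i$. Such occurrences are at least $t$ apart.

If $t<q$, then $uw$ has period $t$. Divide the occurrences of $u$ into maximal chains $i,i+t,\dots,i+jt$, with $j\geq0$, joined by the return word $w$. To such a chain assign the interval $[i,i+jt+q-t)$. Chains have frequency $\mu(u)-\mu(uw)$, which gives the stated density once disjointness is checked.

Let $k=i+jt$, and suppose the next chain starts at $k+d$ with $d<q-t$. The two occurrences overlap in more than $t$ letters, so $x_{[k,k+d+q)}$ has period $t$. If $d\geq t$, the first chain was not maximal. If $d<t$, then $uw$ contains a third occurrence of $u$. Both are impossible. ∎

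In all cases,
$$\rho(u,w)\geq q\min\big(\mu(uw),\mu(u)-\mu(uw)\big),\qquad\rho(u,w)\geq\mu(uw)\min(q,t).\tag{7}$$
Trimming $R$ positions from each end of the intervals loses density at most $2R\mu(u)$. For nonatomic $\mu$, this tends to zero as $q\to\infty$. So if $q,t\to\infty$, $\rho(u,w)\to\rho$ and $\Delta_t\to\lambda$, then $\lambda(\Delta)\geq\rho$.

If this $\lambda$ is included in $\mathcal J$ in Proposition 2.2, the Riemann–Lebesgue lemma gives $\lambda(F)=0$. Part (a) then yields
$$\rho\leq1-1/y.\tag{8}$$

## 3. Subshifts with low complexity over a long range of lengths

**Theorem 3.1.** *Under (L), there are no integers $m_n\to\infty$ and $M_n$, with $M_n/m_n\to\infty$, such that $p(q)\leq3.51q$ for all $q\in[m_n,M_n]$. In particular, $\limsup p(q)/q>7/2$.*

*Proof.* Suppose such integers exist, and drop the subscripts. Let $\mathbb E_n$ be the average over $q=\lfloor\ell\rfloor$, where $\ell\in[m,M/4]$ has density proportional to $1/\ell$.

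Let $A$ be the union of the cylinders of length $m$ with measure at most $C/m$. By Lemma 2.1, $\mu(A)\to1$. For $m\leq\ell\leq M$, define
$$\Phi(\ell)=\int_A\log_2\frac{\mu(x_{[0,m)})}{\mu(x_{[0,\lfloor\ell\rfloor)})}\,d\mu(x).$$
This is nonnegative and nondecreasing. By Jensen's inequality,
$$\Phi(M)\leq\mu(A)\log_2\frac{C\,p(M)}{m\,\mu(A)}\leq\log_2(M/m)+O(1).$$
For $0<\zeta\leq3$, a change of variables therefore gives
$$\mathbb E_n\big[\Phi((1+\zeta)\ell)-\Phi(\ell)\big]\leq\frac{\ln(1+\zeta)\,\Phi(M)}{\ln(M/4m)}\leq\log_2(1+\zeta)+o(1).$$

For $v\in\mathcal L_q$, let $H_v$ be the entropy of the next $t$ letters given $v$. Then $\Phi(q+t)-\Phi(q)=\sum_{[v]\subseteq A}\mu(v)H_v$. Lemma 1.3 and the convexity of $\psi$ give
$$c_q^+(t)\geq\psi\big(\Phi(q+t)-\Phi(q)\big)-\mu(X\setminus A).$$
Average this with $t=\lfloor\zeta q\rfloor$, using convexity again. The same argument applies to the reversed subshift. Thus Proposition 2.3 holds with $\beta=3.51$ and $c(\zeta)=\psi(\log_2(1+\zeta))$.

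For $\tau\geq1$,
$$\int_0^\tau(1-c)=\tau-\frac1{2\ln2}-\ln\frac{1+\tau}2.$$
Use (4) with $\tau\in\{3,2,3/2\}$, choosing according to the value of $y$.

| Range of $y$ | $\tau$ | Lower bound for $\beta$ | Endpoint values exceed |
|---|---|---|---|
| $[1,\,1.25]$ | $3$ | $y(7-3.172y)$ | $3.82,\ 3.79$ |
| $[1.25,\,1.6]$ | $2$ | $y(5-1.748y)$ | $3.518,\ 3.525$ |
| $[1.6,\,2]$ | $3/2$ | $y(4-1.112y)$ | $3.55,\ 3.55$ |

Each bound is concave in $y$, so it exceeds $3.51$ throughout its range. This is a contradiction. ∎

## 4. Subshifts with at most two right-special words

**Proposition 4.1.** *Under (L), there is no sequence $q\to\infty$ along which $s(q)\leq2$ and $p(q)\leq(3+o(1))q$.*

We first deduce the main theorem.

**Theorem 4.2.** *Under (L), $\liminf p(q)/q>3$.*

*Proof.* Put $d(q)=p(q)-3q$. By Proposition 4.1, there is $\epsilon>0$ such that every large $q$ with $s(q)\leq2$ has $d(q)\geq\epsilon q$.

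If the theorem fails, there are $M\to\infty$ and $\eta\to0$ with $d(M)\leq\eta M$ and $\eta M\to\infty$. Let $k$ be the largest $q<M$ with $s(q)\leq2$, or $0$ if there is none. Then $d$ is nondecreasing on $[k+1,M]$. If $k$ is large, then
$$\epsilon k\leq d(k)\leq d(k+1)+3\leq\eta M+3.$$
Hence $k=o(M)$. With $m=\max(k+1,\lceil2\eta M\rceil)$, we have $d(q)\leq q/2$ on $[m,M]$. This contradicts Theorem 3.1. ∎

To prove Proposition 4.1, fix such a sequence of $q$. We pass to subsequences freely and suppress the dependence of words on $q$. We will show that the entropy produced at right-special words must exceed $1.24$ bits per $q$ steps, and then that it cannot.

### 4.1 The entropy of the branchings

We may assume that the number of right-special words and their outdegrees are constant. For each such word $u$ and each edge $e$ leaving it, we may assume $q\mu(e)\to f_e\in[0,\infty]$. Call $u$ **essential** if at least two of these limits are nonzero.

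**Lemma 4.3.** *If $u$ is essential, there is $\eta>0$ such that distinct occurrences of $u$ are at least $\eta q$ apart for all large $q$.*

*Proof.* Otherwise, along a subsequence, $u$ has a period $t=o(q)$. Some edge $e$ leaving $u$ breaks this period and has $f_e>0$. Two occurrences of $e$ are more than $q-t$ apart, since otherwise the later copy of $u$ would contain both letters witnessing the break in the earlier copy of $e$.

The sets $T^j[e]$, $0\leq j\leq q/2$, are therefore disjoint. So the subwords of $u$ of length $\lfloor q/2\rfloor$ have total measure bounded away from zero. There are at most $t=o(q)$ of them, contradicting Lemma 2.1. ∎

For essential $u$, the limit $\phi_u=\lim q\mu(u)$ is thus positive and finite. Define
$$h^+=\sum_{u\text{ essential}}\phi_u\,H\big((f_e/\phi_u)_{e\text{ leaving }u}\big),$$
and define $h^-$ in the same way for the reversed subshift.

**Lemma 4.4.** $\max(h^+,h^-)>1.24$.

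*Proof.* Weight the edges of $G_q$ as follows. An edge leaving an essential $u$ has weight $f_e/\phi_u$. At any other right-special word, give weight $1$ to an edge with largest $f_e$ and weight $0$ to the rest. All remaining edges have weight $1$. The weights leaving each vertex sum to one, and the edges of weight zero have total measure $o(1/q)$.

Let $W$ be the product of the weights along a $\mu$-random path of $\lfloor\zeta q\rfloor$ edges. Then $W=0$ with probability $o(1)$, and stationarity gives
$$\int_{W>0}-\log_2W\,d\mu\leq\zeta h^++o(1).$$

Given the initial vertex, merge all paths of weight zero into a single outcome. Compare the resulting distribution, by Gibbs' inequality, with the one assigning $\delta$ to this outcome and $(1-\delta)W$ to each other path. Letting $q\to\infty$ and then $\delta\to0$ shows that its average entropy is at most $\zeta h^++o(1)$. Merging changes the average collision probability by $o(1)$. Lemma 1.3 therefore gives
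$$\liminf c_q^+(\lfloor\zeta q\rfloor)\geq\psi(\zeta h^+),$$
and likewise for the other sign.

Suppose $h^\pm\leq1.24$. Apply Proposition 2.3 to the single lengths $q$, with $\beta=3$, $c(\zeta)=\psi(1.24\zeta)$ and $\tau=k/1.24$ for $k=1,2,3$. We obtain
$$3\geq y+\frac{2y}{1.24}(k-yE_k),\qquad E_k=\int_0^k(1-\psi).$$

| Range of $y$ | $k$ | $E_k$ is at most | Endpoint values of the right side exceed |
|---|---|---|---|
| $[1,\,1.2]$ | $3$ | $1.71$ | $3.08,\ 3.03$ |
| $[1.2,\,1.5]$ | $2$ | $0.89$ | $3.003,\ 3.10$ |
| $[1.5,\,2]$ | $1$ | $0.25$ | $3.01,\ 3.61$ |

Concavity in $y$ gives a contradiction. ∎

After reversing if necessary, we have $h^+>1.24$.

### 4.2 The Bessel inequality for a single word

Below, Proposition 2.2 is applied to finitely many joinings defined from the graphs $G_q$. They do not depend on $F$, so they can all be fixed in advance. Write $a=1/y\in[1/2,1]$ and $\kappa=y-1$.

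**Lemma 4.5.** *Let $B$ be words containing an essential word, with $q\mu(B)\to\phi>0$ and $|B|/q\to\ell<\infty$. Then*
$$\phi\,\limsup\frac1q\sum_{t\in\mathbb Z}\Big|\int U^tF\,d\mu_B\Big|^2\leq a+\epsilon.$$
*The terms with $0\leq t<|B|$ sum to $(\ell+o(1))q$. In particular, $\phi\ell\leq a$.*

*Proof.* Take $\eta\leq1/2$ as in Lemma 4.3. The sets $(T\times T)^j([B]\times[B])$, $0\leq j<\eta q$, are disjoint and contained in $D_{\lfloor q/2\rfloor}$. By (1), $\omega([B]\times[B])=o(1/q)$. Part (b) of Proposition 2.2 now gives the inequality.

The average of $(T\times T)^t(\mu_B\times\mu_B)$ over $0\leq t<|B|$ has marginals bounded by a constant times $\mu$, again by Lemma 4.3. Its limit is carried by $\Delta$, so it is $\Delta_0$. The second claim follows from Lemma 1.2. ∎

In particular, $\phi_u\leq1$. An essential word with only two nonzero limits therefore contributes at most $1$ to $h^+$. Since $h^+>1.24$, we must have $s(q)=2$, with every $f_e$ positive and finite.

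There is either one right-special word with three branches, or two with two branches each. In the latter case each has a branch leading to the other, so there are zero, one or two loops.

### 4.3 The case of three return words

Suppose there is one right-special word $u$, or there are two and only $u$ has a loop. Then $u$ has exactly three return words. Let $\pi_1\geq\pi_2\geq\pi_3$ be their limiting conditional probabilities. The chain rule for entropy gives
$$h^+=\phi_uH(\pi_1,\pi_2,\pi_3).$$

Their lengths tend to infinity by Lemma 4.3. Applying (7) and (8) to the first return word gives $\phi_u\min(\pi_1,1-\pi_1)\leq1-a$. Since $\phi_u\leq a$,
$$\phi_u\big(1+\min(\pi_1,1-\pi_1)\big)\leq1.$$
If $\pi_1\leq2/3$, then $\phi_u\leq3/4$ and $h^+\leq\frac34\log_23<1.19$. If $\pi_1>2/3$, then $h^+\leq\phi_u(1+(1-\pi_1))\leq1$. Both contradict $h^+>1.24$.

### 4.4 The case of zero or two loops

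Now each of the two right-special words $u_1,u_2$ is the end of exactly two branches. The two branches ending at $u_i$ merge at a left-special word and then follow a common path, possibly of length zero. Let $B_i$ be the word spelled by this path, including its initial vertex. Since $s(q)=2$, there are no other left-special words, and $\mu(B_i)=\mu(u_i)$.

Write $\phi_i=\phi_{u_i}$ and $|B_i|/q\to1+b_i$. Label each of the four branches by its first edge $e$. Let $N_e$ be its number of edges before the merge, with $N_e/q\to\ell_e$. These four initial paths and the two common paths partition the edges of $G_q$, and $\mu$ is constant along each. Hence
$$\sum_i\phi_ib_i+\sum_ef_e\ell_e=1,\qquad\sum_ib_i+\sum_e\ell_e\leq3.\tag{9}$$

Put $\xi=(1-a)/2+a^2/16$. We claim that for $i=1,2$,
$$\phi_i(1+b_i)+\sum_e\ell_e\Big(\frac{f_e}2-\xi\phi_i\Big)\leq a.\tag{10}$$
Here the sum is over the two branches leaving $u_i$ and the two ending there, with a loop counted twice.

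*Proof of (10).* Let $e,e'$ leave $u_i$, with $N_e\leq N_{e'}$. They partition $[B_i]$ into two cylinders, of conditional probabilities $\pi,\pi'$, on which the next $N_e$ and $N_{e'}$ letters respectively are determined. Let $Z_t,Z_t'$ be the means of $U^{|B_i|+t}F$ on these cylinders, and put $z=a/4$.

For $0\leq t<N_e$, expanding $|\pi Z_t+\pi'Z_t'-z(Z_t+Z_t')|^2\geq0$ gives
$$|\pi Z_t+\pi'Z_t'|^2\geq(2z\pi-z^2)|Z_t|^2+(2z\pi'-z^2)|Z_t'|^2+2z(1-z)\operatorname{Re}Z_t\overline{Z_t'}.$$
For $N_e\leq t<N_{e'}$, subtracting $zZ_t'$ instead gives
$$|\pi Z_t+\pi'Z_t'|^2\geq(2z\pi'-z^2)|Z_t'|^2+2z\pi\operatorname{Re}Z_t\overline{Z_t'}.$$

Average over each range, ignoring a range of length $o(q)$. The squared moduli on the right have averages tending to $1$, as in Lemma 4.5. The cross term has average tending to $\lambda(F)$, where $\lambda$ is a limit of the averaged shifts of the product of the two conditional measures. This $\lambda$ is a self-joining by Lemmas 1.2 and 4.3. We include it in $\mathcal J$, so that $\lambda(F)\geq-\kappa-\epsilon$.

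Up to $O(\epsilon)$, each outgoing branch thus contributes at least
$$\phi_i\ell_e\Big(2z\Big(y\frac{f_e}{\phi_i}-\kappa\Big)-z^2\Big)=\ell_e\Big(\frac{f_e}2-\xi\phi_i\Big)$$
to the left side of the inequality in Lemma 4.5. The two incoming branches determine the letters preceding $B_i$, and give the same contributions from negative times. Add the contribution $\phi_i(1+b_i)$ from inside $B_i$, and let $\epsilon\to0$. This proves (10).

Set $r=\phi_1+\phi_2$, so that $r\geq h^+>1.24$, and assume $\phi_1\geq\phi_2$. If there are no loops, then $\phi_1=\phi_2$, and we put $L=0$. Otherwise, let $e$ be the loop at $u_1$ and put $L=f_e\ell_e$. The two branches between $u_1$ and $u_2$ have equal frequency, so $\phi_1-\phi_2\leq f_e$. In either case, summing (10) and using (9) gives
$$r+1-\xi(3r+L)\leq2a.\tag{11}$$

We need two bounds on $L$. Lemma 4.5, applied to $u_1$ followed by the first $N_e$ letters of its loop, gives $L\leq a$. The loop is also a return word whose length divided by $q$ tends to $\ell_e+b_1\leq3$. So (7) and (8) give $L\leq3(1-a)$.

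Put $x=1-a\in[0,1/2]$. Then
$$\xi=\frac{1+6x+x^2}{16}<\frac13,\qquad L\leq\min(3x,1-x).$$
We check that $13\xi L\leq8x-3x^2$.

- If $x\leq0.3$, then $13\xi L\leq39\xi x\leq7.05x\leq8x-3x^2$.
- If $x\geq0.3$, then $16\xi L\leq1+5x-5x^2\leq9/4$, so $13\xi L<2<8x-3x^2$.

Consequently, (11) gives
$$(1-3\xi)r\leq1-2x+\xi L\leq1-\frac{18x+3x^2}{13}=\frac{16}{13}(1-3\xi).$$
Thus $r\leq16/13<1.24$. This contradiction completes the proof of Proposition 4.1. ∎

### 4.5 Consequences

**Corollary 4.6.** *Let $(x_n)_{n\geq0}$ take finitely many complex values. Suppose that $\frac1N\sum_{n<N}x_{n+t}\overline{x_n}$ tends to $1$ for $t=0$ and to $0$ for every $t\geq1$. Then its word complexity satisfies $\liminf p(q)/q>3$ and $\limsup p(q)/q>7/2$.*

*Proof.* We may assume $\liminf p(q)/q<\infty$. Take a limit of the empirical measures of the sequence, regarded as a measure on the two-sided shift. The zeroth coordinate has Lebesgue spectral measure for it.

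A subshift with $\liminf p(q)/q<\infty$ has only finitely many nonatomic ergodic measures [CK]. It has countably many periodic ones, which have discrete spectrum. Lebesgue measure is therefore a finite sum of spectral measures of nonatomic ergodic components. One summand has $0$ in its support, so that component has (L). Apply Theorems 3.1 and 4.2. ∎

**Corollary 4.7.** *Suppose $\liminf p(q)/q\leq3$ or $\limsup p(q)/q\leq7/2$. Then every ergodic measure with infinitely many eigenvalues has singular spectrum.*

*Proof.* The eigenvalues form a dense subgroup of the circle, and multiplication by an eigenfunction translates spectral measures. Any nonzero absolutely continuous spectral measure would therefore give (L). ∎

## 5. Subshifts with an automorphism of finite order

An **automorphism** is a homeomorphism of $X$ commuting with $T$.

**Theorem 5.1.** *Let $X$ be a minimal subshift with an automorphism $S$ of order $k$, and suppose $\liminf p(q)/q<2k$. Then, for every ergodic measure, no nonzero $f\in L^2$ satisfies $\langle U^tf,f\rangle\to0$. In particular, the spectrum is singular.*

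*Proof.* We may assume $X$ is infinite. By minimality, $S$ generates a free action of $\mathbb Z/k\mathbb Z$. A clopen fundamental domain gives a continuous $\gamma:X\to\mathbb Z/k\mathbb Z$ with $\gamma(Sx)=\gamma(x)+1$. For large $N$, define the $S$-invariant function
$$\chi(x)=\big((S^{-\gamma(x)}x)_{[-N,N]},\ \gamma(Tx)-\gamma(x)\big).$$
The pair $(\chi(x),\gamma(x))$ determines $x_0$, so coding by this pair is a conjugacy. It preserves $\liminf p(q)/q$, and we use these coordinates from now on.

Let $Y$ be the infinite minimal factor coded by $\chi$, with the image measure. Each word of $Y$ has exactly $k$ lifts, so $\liminf p_Y(q)/q<2$. For $\theta_0$ between this limit and $2$, the sequence $p_Y(q)-\theta_0q$ is unbounded below. Its record minima give a fixed $\theta\in(1,2)$ and infinitely many $q$ with
$$s_Y(q)=1,\qquad p_Y(q+1)\leq\theta q.$$

For such $q$, the Rauzy graph of $Y$ has two branches, with a common final path of $b$ edges. That path spells a word $B$ of length $m=q+b$ with exactly two return words $w,w'$. Their lengths sum to $p_Y(q+1)+b\leq\theta m$. Write the lengths as $\tau m,\tau'm$, and the measures of $Bw,Bw'$ as $g/m,g'/m$. Then
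$$g\tau+g'\tau'=1,\qquad\tau+\tau'\leq\theta.$$

Let $\rho=\max(\rho(B,w),\rho(B,w'))$. We show that $\rho\geq1/\theta$. If $\tau,\tau'\geq1$, then $\rho=\max(g,g')$ and the claim follows. Otherwise, label the words so that $\tau<1$ and either $\tau'\geq1$ or $g'\leq g$. Then $\rho\geq g\tau+g'(1-\tau)$ and $\rho\geq g'$. Hence
$$1\leq\rho+g'(\tau+\tau'-1)\leq\rho\theta.$$

Let $t$ be the length of a return word attaining $\rho$, and consider the intervals of Lemma 2.4. The difference $\gamma(T^{i+t}x)-\gamma(T^ix)$ is a sum of $t$ consecutive values of the second coordinate of $\chi$. It is constant along each interval, and has the same value $j$ at the start of every interval. Thus, for each $R$, the points $T^tx$ and $S^jx$ agree on $[-R,R]$ with probability at least $1/\theta-o(1)$.

Pass to a subsequence on which $j$ is constant and the law of $(T^tx,S^jx)$ converges. Its limit $\lambda$ has $\lambda(\Delta)\geq1/\theta>1/2$. The marginals of $\lambda$ are ergodic and not mutually singular, so both are $\mu$. Also $t\to\infty$, since otherwise some $T^t$ would agree with $S^j$ at a point, making that point periodic.

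For every unit vector $f$,
$$\lim\operatorname{Re}\langle U^tf,f\circ S^j\rangle=\lambda(f)\geq2\lambda(\Delta)-1>0.$$
If the correlations of $f$ tended to zero, then $U^tf$ would tend weakly to zero, contradicting this inequality. ∎

## 6. A low complexity subshift with a Lebesgue component

**Theorem 6.1** ([OA])**.** *For each $\epsilon\in(0,1)$ and all sufficiently large $r$, there are signs $c_i\in\{-1,1\}$ such that*
$$(1-\epsilon)\sqrt r\leq\Big|\sum_{i=0}^{r-1}c_iz^i\Big|\leq(1+\epsilon)\sqrt r\qquad\text{whenever }|z|=1.$$

Choose such polynomials $P_n(z)=\sum_{i<r_n}c_{n,i}z^i$ with $\epsilon=2^{-n}$, $r_n\geq16$, $r_n\to\infty$ and $c_{n,0}=1$. Define words over $\{-1,1\}$ by
$$B_1=1,\qquad B_{n+1}=(c_{n,0}B_n)(c_{n,1}B_n)\cdots(c_{n,r_n-1}B_n).$$
Put $h_n=|B_n|$. Let $X$ consist of the sequences all of whose subwords occur in some $B_n$.

**Theorem 6.2.** *The subshift $X$ is strictly ergodic, is invariant under $x\mapsto-x$, has a Lebesgue component, and satisfies $\liminf p(q)/q=4$.*

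*Proof.* Since $|P_n(1)|\leq2\sqrt{r_n}<r_n$, each of $\pm B_{n+1}$ contains both $B_n$ and $-B_n$, in proportions tending to $1/2$. This gives minimality and invariance under negation. It also shows that each fixed word has asymptotically the same frequency in $B_{n+1}$ and $-B_{n+1}$, which gives unique ergodicity.

The spectral measure of $x\mapsto x_0$ is the weak limit of the measures with densities
$$\frac1{h_n}\Big|\sum_{i<h_n}(B_n)_iz^i\Big|^2=\prod_{k<n}\frac{|P_k(z^{h_k})|^2}{r_k},\qquad z=e^{2\pi i\theta}.$$
The $k$th factor lies between $(1-2^{-k})^2$ and $(1+2^{-k})^2$. The products therefore converge uniformly to a positive continuous function, so there is a Lebesgue component.

Every word of length $h_n$ occurs in one of the four words $(\pm B_n)(\pm B_n)$, starting in its first half. Thus $p(h_n)\leq4h_n$. Theorem 5.1 with $k=2$ gives the matching lower bound. ∎

## 7. Locating the cutoffs

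**Question 7.1.** Does every subshift with a Lebesgue component have $\liminf p(q)/q\geq4$?

The proofs above leave open lengths with $s(q)=3$ and $3q<p(q)<4q$. Theorem 5.1 settles this case when there is an automorphism of finite order. In general, Proposition 2.2 supplies only a self-joining.

**Question 7.2.** Does the Rudin–Shapiro subshift minimize $\limsup p(q)/q$ among subshifts with a Lebesgue component?

By Theorem 3.1, the infimum lies between $3.51$ and $8$.

**Question 7.3.** Does $\limsup p(q)/q\leq7/2$ always force singular spectrum?

Our argument shows that any absolutely continuous part must avoid a neighborhood of $0$. This restriction enters in Proposition 2.2, where it prevents bounded powers of the shift from producing cancellation. The answer is positive in the situations of Corollary 4.7 and Theorem D.
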